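\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Exact and Asymptotic Saturation of the Quantum Null Energy Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Quantum Null Energy Condition (QNEC) bounds the null energy by the second null derivative of entanglement entropy. Numerical simulations indicate that colliding shockwaves saturate it, even where the null energy is negative. We determine analytically in which sense such saturation occurs. For planar holographic states in four dimensions we write the QNEC gap as an exact, positive integral over the extremal surface, which gives a necessary and sufficient condition for saturation. At non-zero null energy the gap can vanish only at isolated points of a light ray. The Casimir vacuum realizes this with negative energy. In collisions saturation is instead asymptotic, and we obtain the leading gap to all orders in one of the shocks. Shortly after a symmetric collision of thin shocks, with the classical null energy condition violated, the relative gap vanishes like $t^{3/2}$ in one null direction and diverges like $t^{-3/2}$ in the other.
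\end{abstract}

\maketitle

\section{Introduction}

The classical theorems on singularities and horizons assume that matter obeys an energy condition \cite{HE}. The weakest one in common use is the null energy condition (NEC),
\be
T_{kk}\equiv\langle T_{\mu\nu}\rangle k^\mu k^\nu\ge0\,,\qquad k^\mu k_\mu=0\,,
\ee
and it fails in Quantum Field Theory (QFT). Its replacement is QNEC \cite{QFC}, which for a planar entangling surface reads
\be\label{eq:QNEC}
\Delta_k\equiv2\pi T_{kk}-S''\ge0\,.
\ee
Here $S$ is the entanglement entropy (EE) per transverse area, and primes denote $\lambda$-derivatives under a rigid shift of the surface by $\lambda k^\mu$ (with $\hbar=c=1$). We call $\Delta_k$ the gap. QNEC has been proven holographically \cite{KL} and in general QFTs \cite{BFKW,CF}.

There are two notions of saturation. If one keeps only the contact term in the second variation of EE, QNEC is an equality in every holographic state \cite{LLS} and in interacting conformal field theories (CFTs) \cite{BCFLS}. The gap \eqref{eq:QNEC} is the remaining non-local part. It depends on the whole entangling region and is usually positive.

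It was therefore a surprise when Ecker, Grumiller, van der Schee and Stanzer found numerically that $\Delta_k$ appears to vanish for wide strips in holographic shockwave collisions \cite{EGSS}. The effect occurs far from equilibrium, persists where NEC is violated, and depends on the null direction. To our knowledge it has not been explained, nor is it known whether it is exact.

Analytic results cover simpler situations. In two dimensions a stronger form of QNEC saturates when the extremal surface meets no bulk matter \cite{KKL,EGSSS}. In higher dimensions the gap vanishes for cuts of a null plane in vacuum \cite{KLLS}. Khandker, Kundu and Li expressed it through bulk matter for half-spaces, either in a single plane-fronted wave or to linear order around the vacuum \cite{KKL}. Mezei and Virrueta found saturation at the initial instant of a boundary state quench, where the null energy is positive \cite{MV}.

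In this Letter we first derive a non-perturbative sum rule for the gap and use it to characterize exact saturation. We then apply it to the Casimir vacuum and to colliding shockwaves. For the latter we derive saturation in a controlled limit, together with its rate and its dependence on $k^\mu$.

\section{Computing QNEC}

We consider states of a four-dimensional holographic CFT that are homogeneous and isotropic in two transverse directions. The dual metric is
\be\label{eq:metric}
\dd s^2=g_{ab}\,\dd x^a\dd x^b+R^2\,\dd\mathbf{x}_\perp^2\,,
\ee
where $g_{ab}$ and $R$ depend on $t$, $y$ and the holographic coordinate $z$. It solves Einstein's equations with unit AdS radius and Newton constant $G=\pi/(2N_c^2)$. Bulk matter is allowed if it obeys NEC and the fall-off condition \eqref{eq:FG}.

As in \cite{EGSS} the region is a strip of width $L$ whose left edge is displaced. EE is $1/(4G)$ times the area of the minimal extremal surface \cite{RT,HRT}, which we take to be connected and to vary smoothly with $\lambda$. This surface is a geodesic of the auxiliary metric $\tilde g=R^4g$ \cite{EGS}, with arc length $r$.

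Let $N$ and $\bar N$ be its parallel null normals, with $\tilde g(N,\bar N)=1$ and $N\to z^3k$ at the left edge. The normal displacement $\alpha N+\beta\bar N$ of the surface obeys the Jacobi equation
\be\label{eq:jacobi}
\cL\alpha=\bar Q\beta\,,\qquad\cL\beta=Q\alpha\,,\qquad\cL=-\pd_r^2-K\,,
\ee
where $K$ is a component of the curvature of $\tilde g$,
\be\label{eq:Q}
Q=6\,(N\!\cdot\pd\ln R)^2+8\pi G\,T^{\rm bulk}_{NN}\ge0\,,
\ee
and $\bar Q$ is the same with $\bar N$. The first term in $Q$ is the squared shear of the light rays leaving the surface. Equations of this type were studied by Engelhardt and Fischetti in connection with entanglement wedge nesting \cite{EF}.

Near the left edge $\alpha\simeq z^{-3}$ and $\beta\simeq G\Delta_kz$, which is the relation behind the proof of QNEC in \cite{KL}. The gap is thus a Wronskian, and integrating it along the surface gives the sum rule
\be\label{eq:sum}
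4G\Delta_k=\int\!\dd r\,\big(Q\alpha^2-\bar Q\beta^2\big)=\int\!\dd r\,Q\,\alpha\,\omega\,.
\ee
Here $\omega$ solves $\cL\omega=0$, behaves like $z^{-3}$ at the left edge and decays at the far end. It obeys
\be\label{eq:pos}
0<\omega\le\alpha\,.
\ee
The Supplemental Material proves \eqref{eq:jacobi}--\eqref{eq:pos} without any expansion around the vacuum. It also checks that \eqref{eq:sum} reproduces the vacuum gap and the early-time ratio $S''/(2\pi T_{kk})=1/4$ of the quench in \cite{EGSS}.

\section{Results}

\paragraph{Conditions for saturation - }
By \eqref{eq:sum} and \eqref{eq:pos}, QNEC is saturated if and only if
\be\label{eq:iff}
N\!\cdot\pd R=0\quad\text{and}\quad T^{\rm bulk}_{NN}=0
\ee
on the entire extremal surface. Unlike in two dimensions, absence of bulk matter is not enough.

The first condition has consequences that can be stated in the CFT. Near the boundary
\be\label{eq:shear}
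\frac{N\!\cdot\pd\ln R}{z^3}=-4G\,S'z^2+4\pi G\,(k\!\cdot\pd p_\perp)\,z^4+O(z^5)\,,
\ee
where $p_\perp$ is the transverse pressure. Therefore
\be\label{eq:nec}
\Delta_k=0\quad\Longrightarrow\quad S'=0\quad\text{and}\quad k\!\cdot\pd p_\perp=0\,.
\ee
Suppose that $\Delta_k=0$ at a point with $T_{kk}\neq0$. Then $S'=0$ but $S''\neq0$, so $S'$ is non-zero at neighboring values of $\lambda$, and there the gap is positive. Hence \emph{exact saturation at non-zero null energy occurs only at isolated points of a light ray}. In particular it never holds in an open region of spacetime.

These statements survive the limit $L\to\infty$ whenever the first two derivatives of $S$ converge locally uniformly. The reason is that the part of the surface near the left edge already bounds the gap from below, see \eqref{eq:local}.

For a symmetric collision $\pd_yp_\perp$ vanishes at $y=0$. The saturation seen there over a range of times \cite{EGSS} can thus be exact only if $p_\perp$ is constant during that time. Wherever the pressure evolves it is an approximation.

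\paragraph{Casimir vacuum - }
Condition \eqref{eq:iff} can be met with negative null energy. Put the CFT on a circle $y\sim y+\pi z_h$ with antiperiodic fermions. The dual is the AdS soliton \cite{HM},
\be
\dd s^2=\frac{1}{z^2}\Big(-\dd t^2+f\,\dd y^2+\frac{\dd z^2}{f}+\dd\mathbf{x}_\perp^2\Big)\,,
\ee
with $f=1-z^4/z_h^4$. If the strip covers half of the circle, the minimal surface is a diameter of the $(y,z)$ cigar. Its normals are spanned by $\pd_t$ and $\pd_y$, which annihilate $R=1/z$. For both $k=\pd_t\pm\pd_y$ we obtain
\be\label{eq:casimir}
S''=2\pi T_{kk}=-\frac{1}{2Gz_h^4}<0\,.
\ee
This is exact saturation at finite width in a state that violates NEC. It is a doubly Wick-rotated relative of the example in \cite{MV}.

\paragraph{Asymmetric shockwave collision - }
Let $u=t-y$ and $v=t+y$, so that $\pd_v$ and $\pd_u$ are the directions $k_+$ and $k_-$ of \cite{EGSS}. Before they meet, the shocks are described by
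\be\label{eq:shocks}
z^2\dd s^2=-\dd u\,\dd v+z^4\big(h_1\dd u^2+h_2\,\dd v^2\big)+\dd z^2+\dd\mathbf{x}_\perp^2\,.
\ee
The profile $h_1(u)=4\pi G\,T_{uu}$ is supported in $u\ge0$ and proportional to a small parameter $\epsilon$. The profile $h_2(v)\ge0$ is supported in $0\le v\le w$ and has arbitrary strength $P_2=\int\!\dd v\,h_2>0$. We place the left edge at $u>0$, $v>w$, behind the strong shock, and take $L\to\infty$.

The strong shock delays the weak one by an amount that grows like $z^4$. As a result the weak shock affects the surface only down to the finite depth
\be\label{eq:zc}
z\le z_c=\sqrt{uv}+(u/P_2)^{1/4}\,.
\ee
Deeper in the bulk the surface lies in exact AdS. It never enters the strongly coupled infrared region of the collision, and this makes the large width limit tractable.

We make two standard assumptions.
(i) In the compact region that can influence the surface, the metric depends smoothly on $\epsilon$. For $\delta$-function shocks it is continuous, and smooth up to the shock fronts from either side. This is the premise of the known expansions of these geometries \cite{GR,AKT}.
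(ii) EE is given by the extremal surface that reduces to the vacuum one as $\epsilon\to0$.

To first order in $\epsilon$ the geometry is encoded in one function $\Psi(u,v,z)$, which is regular at $z=0$ and solves
\be\label{eq:master}
4\,\pd_u\pd_v\Psi+4z^4h_2\,\pd_u^2\Psi=\pd_z^2\Psi+\tfrac1z\,\pd_z\Psi\,.
\ee
It vanishes for $u<0$ and equals the double integral of $h_1$ for $v<0$. Let $\Phi$ be its value at $z=0$. For both $k=\pd_u$ and $k=\pd_v$ we find
\begin{align}
2\pi T_{kk}&=\frac{1}{2G}\,\pd_k^2\Phi+O(\epsilon^2)\,,\label{eq:T}\\
\Delta_k&=\frac{6}{G}\int_0^{z_c}\!\dd z\,z\,(\pd_k\Psi)^2+O(\epsilon^3)\,.\label{eq:gap}
\end{align}
These formulas hold to all orders in $h_2$. A finite width changes the gap by $O(L^{-3})$.

The null energy is of first order and the gap of second order. Hence $S''/(2\pi T_{kk})\to1$ as $\epsilon\to0$ wherever $\pd_k^2\Phi\neq0$, for either sign of $T_{kk}$. The absence of a linear term in \eqref{eq:gap} reflects the first law of entanglement \cite{BCHM,KKL}. The quadratic term is a null energy flux of $\Psi$, as one expects from the relation between relative entropy and canonical energy \cite{LvR}.

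\paragraph{Thin shockwaves - }
For $h_1=P_1\delta(u)$ and $h_2=P_2\delta(v)$, boosts and dilatations leave two parameters,
\be\label{eq:param}
\epsilon=P_1u^{3/2}/\sqrt{P_2}\,,\qquad\kappa=P_2uv^2\,.
\ee
The solution of \eqref{eq:master} is the area of a convex planar region,
\be\label{eq:area}
\Psi=\frac{P_1}{\pi}\int\!\dd^2\eta\;\theta\big(u-|\eta|^2-P_2|\mathbf z+\sqrt v\,\eta|^4\big)\,,
\ee
where $\mathbf z$ is any two-vector of length $z$. With $\rho=\sqrt{1+4\kappa}$ this gives $\Phi=2P_1u/(1+\rho)$ and, at leading order,
\begin{align}
T_{uu}&=-\frac{P_1P_2\,v^2}{2\pi G\rho^3}\,,\nonumber\\
T_{vv}&=\frac{2P_1P_2\,u^2}{\pi G}\,\frac{2\rho^2-2\rho-1}{\rho^3(1+\rho)^2}\,.\label{eq:Tthin}
\end{align}
This agrees with the stress tensor of Albacete, Kovchegov and Taliotis \cite{AKT}. NEC is violated along $\pd_u$ for all $\kappa$, and along $\pd_v$ for $\kappa<\sqrt3/8$.

Inserting \eqref{eq:area} into \eqref{eq:gap} gives the leading gap for every $\kappa$. It is strictly positive, because $\pd_u\Phi$ and $\pd_v\Phi$ do not vanish. For $\kappa\to0$ it becomes
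\be\label{eq:small}
\Delta_v\simeq\frac{176}{35G}\,P_1^2\sqrt{P_2}\;u^{7/2}\,,\qquad
\Delta_u\simeq\frac{3}{G}\,P_1^2\sqrt{\frac{u}{P_2}}\,.
\ee

\paragraph{Symmetric collision - }
According to \eqref{eq:param}, a small $\epsilon$ does not require a small $P_1$. For $P_1=P_2=\mu^3$ we have $\epsilon=(\mu u)^{3/2}$, so the expansion describes a symmetric collision close to the outgoing shock. In particular it covers early times at fixed $y/t\in[0,1)$, where
\begin{align}
\frac{S''}{2\pi T_{vv}}&=1+\frac{176}{35}\,(\mu u)^{3/2}\,\big[1+o(1)\big]\,,\label{eq:main}\\
\frac{S''}{2\pi T_{uu}}&=\frac{3\,(\mu u)^{1/2}}{(\mu v)^2}\,\big[1+o(1)\big]\,.\label{eq:other}
\end{align}
Both null energies are negative here, so QNEC requires both ratios to be at least one. As $t\to0$ it saturates along $k_+$ and is infinitely far from saturation along $k_-$. This is the pattern observed in \cite{EGSS} at $y=0$ after the collision.

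The asymmetry follows from \eqref{eq:shear}. The strip contains the right-moving shock, which contributes $2\pi\!\int\!\dd u\,T_{uu}=\mu^3/(2G)$ to $\pd_uS$ and nothing to $\pd_vS$. The shear is therefore large only along $k_-$. There \eqref{eq:small} reads $\Delta_u\simeq12Gz_c^2\,(\pd_uS)^2$, which resembles the term quadratic in $S'$ in the two-dimensional QNEC \cite{KL}.

\section{Discussion}

We have turned the numerical saturation of QNEC in shockwave collisions into two analytic statements. Exact saturation is equivalent to \eqref{eq:iff}, and at non-zero null energy it cannot fill a region of spacetime, however strong the shocks are. Asymptotic saturation does occur, also where NEC is violated, with the leading gap \eqref{eq:gap} and the early-time rate \eqref{eq:main}. It arises because the extremal surface sees an almost shear-free part of the geometry.

The first statement is non-perturbative and applies directly to the Gaussian shocks simulated in \cite{EGSS}. The second rests on assumptions (i) and (ii) and needs a small parameter. Those simulations are not parametrically in this regime, so we compare with them only qualitatively. Evaluating \eqref{eq:sum} on the numerical surfaces would measure their gap directly, without subtracting two nearly equal numbers.

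All our results assume planar symmetry and classical Einstein gravity. It remains open whether \eqref{eq:nec}, which contains only boundary quantities, holds in more general interacting QFTs.

\section{SUPPLEMENTAL MATERIAL}

\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHequation}{S\arabic{equation}}

\subsection{Sum rule for planar states}

\paragraph{Preliminaries - }
Near the boundary we use Fefferman--Graham coordinates \cite{dHSS},
\be\label{eq:FG}
z^2\dd s^2=\dd z^2+\big(\eta_{\mu\nu}+z^4\tau_{\mu\nu}+O(z^5)\big)\dd x^\mu\dd x^\nu\,,
\ee
with $\tau_{\mu\nu}=4\pi G\langle T_{\mu\nu}\rangle$ and a remainder that can be differentiated. The left edge is at $r=-\infty$. The far end of the surface is either the fixed right edge or, for a half-space, a ray of constant $t$ and $y$ in a region of exact AdS. Since $\Delta_k$ is even in $k$, we orient $k$ so that the boundary domain of dependence shrinks.

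\paragraph{Jacobi equation - }
Let $E$ be the unit tangent of the geodesic and define $\mathcal K(X,Y)=\tilde g(\tilde R(X,E)E,Y)$. Projecting the geodesic deviation equation on $\bar N$ and $N$ gives \eqref{eq:jacobi} with $K=\mathcal K(N,\bar N)$, $Q=\mathcal K(N,N)$ and $\bar Q=\mathcal K(\bar N,\bar N)$. In three dimensions $\mathcal K(N,N)$ equals the Ricci component $\tilde R_{NN}$. The formulas for a Weyl rescaling and for a warped product are
\begin{align}
\tilde R_{NN}&=R^{(3)}_{NN}-\tfrac2R\,N^aN^b\nabla_a\nabla_bR+6\,(N\!\cdot\pd\ln R)^2\,,\nonumber\\
R^{(5)}_{NN}&=R^{(3)}_{NN}-\tfrac2R\,N^aN^b\nabla_a\nabla_bR\,,
\end{align}
where $R^{(3)}_{ab}$ and $\nabla$ refer to $g$. With $R^{(5)}_{NN}=8\pi G\,T^{\rm bulk}_{NN}$ this yields \eqref{eq:Q}.

\paragraph{Near-boundary expansion - }
Write the surface as $x^\mu(z)$, with dots for $z$-derivatives, and let $\tau_\perp=4\pi Gp_\perp$. The extremality condition is $\pd_z(z^{-3}\dot x_\mu)=z\,\pd_\mu\tau_\perp+O(z^2)$, so
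\be\label{eq:xdot}
\dot x_\mu=4X_\mu z^3+\tfrac12z^5\,\pd_\mu\tau_\perp+O(z^6)\,.
\ee
The first variation of the area is a boundary term, $4GS'=-4k\cdot X$. Hence
\be\label{eq:DX}
2G\Delta_k=\tau_{kk}+2k\cdot\pd_\lambda X\,.
\ee
At fixed $z$ the displacement is $k+z^4\pd_\lambda X+\dots$. In the metric $z^2\dd s^2$ its squared norm is $2G\Delta_kz^4+O(z^5)$, and its tangential part contributes only at $O(z^6)$. Since $\tilde g$ carries the overall factor $z^{-6}$, we get $\alpha\beta\simeq G\Delta_kz^{-2}$, that is
\be\label{eq:asym}
\alpha=z^{-3}\,[1+O(z)]\,,\qquad\beta=G\Delta_kz+O(z^2)\,.
\ee

Next write $N=z^3n$. Then $n^\mu=k^\mu+O(z^4)$, and orthogonality to the surface gives $n^z=-k\cdot\dot x+O(z^7)$. Using $\ln R=-\ln z+\frac12z^4\tau_\perp+O(z^5)$ and \eqref{eq:xdot} we find
\be
n\cdot\pd\ln R=4z^2\,k\cdot X+z^4\,k\cdot\pd\tau_\perp+O(z^5)\,,
\ee
which is \eqref{eq:shear}.

\paragraph{Positivity - }
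Near the left edge $\pd_r\simeq z^3\pd_z$ and $K\simeq-3z^4$, so the zero modes of $\cL$ behave like $z^{-3}$ or $z$. The same holds at the far end. There $\alpha$ and $\beta$ follow the decaying behavior, which is $O(z)$ at a fixed right edge and exactly proportional to $z^{-3}$ on a ray in AdS. Let $\omega$ be the zero mode that decays and is positive at the far end. All Wronskians among $\alpha$, $\beta$ and $\omega$ vanish at that end.

We use entanglement wedge nesting \cite{Wall}: if the bulk obeys NEC, shrinking the boundary domain of dependence moves the minimal extremal surface into the original entanglement wedge. This means $\alpha\ge0$ and $\beta\ge0$. Then $\cL\alpha\ge0$, and the strong maximum principle gives $\alpha>0$. From \eqref{eq:jacobi},
\be
\alpha^2\,\pd_r\frac{\omega}{\alpha}=-\int_r^\infty\!\dd r'\,\bar Q\,\beta\,\omega\,.
\ee
So $\omega/\alpha$ cannot decrease towards the left as long as it is positive, and it therefore stays positive everywhere. Its limit at the left edge is finite because $\omega=O(z^{-3})$. Normalizing this limit to one proves \eqref{eq:pos}.

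\paragraph{Gap as integral - }
For $\chi=\alpha$ or $\chi=\omega$, Green's identity and \eqref{eq:asym} give
\begin{align}
\int\!\dd r\,(\chi\,\cL\beta-\beta\,\cL\chi)&=\lim_{z\to0}z^3\,(\chi\,\pd_z\beta-\beta\,\pd_z\chi)\nonumber\\
&=4G\Delta_k\,.
\end{align}
The two choices yield the two forms of \eqref{eq:sum}. The first form uses neither nesting nor minimality. A $\delta$-function in $K$, which occurs when the surface crosses a thin shock, cancels in the identity.

\paragraph{Local bound - }
Choose a point $r_1$ on the surface and set
\be
\omega_1=\omega\Big(1-\frac{I(r)}{I(r_1)}\Big)\,,\qquad I(r)=\int_{-\infty}^r\frac{\dd r'}{\omega^2}\,.
\ee
This is the zero mode that behaves like $z^{-3}$ at the left edge and vanishes at $r_1$, so it depends only on the segment $r<r_1$. There $0<\omega_1\le\omega\le\alpha$, and thus
\be\label{eq:local}
4G\Delta_k\ge\int_{-\infty}^{r_1}\!\dd r\,Q\,\omega_1^2\,.
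\ee
A short segment is fixed by its anchor point and by $X_\mu=-G\,\pd_\mu S$. If $\pd_\mu S$ converges as $L\to\infty$, so does the right hand side of \eqref{eq:local}. By \eqref{eq:shear} the limit is positive unless both conditions in \eqref{eq:nec} hold.

\paragraph{Vacuum and quench - }
The vacuum strip has depth $c_0L$, with $c_0$ as in \cite{EGSS}. In units where this depth is one, $z^3=\sin\vartheta$, $\dd y=z\,\dd\vartheta/3$ and $\dd r=\dd\vartheta/(3z^5)$ for $0<\vartheta<\pi$. The displacement is generated by translations, a boost and a dilatation. Its time component is $a=1-y/L$ and its spatial normal component is $a\cos\vartheta+z\sin\vartheta/L$. With $Q=6z^{10}$ and $\bar Q=Q/4$, the first form of \eqref{eq:sum} gives
\be
4G\Delta_k=2\int_0^\pi\!\dd\vartheta\,\Big(\frac{a^2\cos\vartheta}{z}+\frac{a\sin\vartheta}{L}\Big)=\frac4L\,.
\ee
Here the first term equals the second after integration by parts. Restoring units, $\Delta_k=1/(Gc_0^3L^4)$, as in \cite{EGSS}.

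For a Vaidya quench with mass function $M$ one has $2\pi T_{kk}=M(t)/(2G)$. To first order in $M$ the half-space has $Q\alpha^2\dd r=\frac32\,\pd_tM(t-z)\,\dd z$. So $\Delta_k=3M(t)/(8G)$ and $S''/(2\pi T_{kk})=1/4$, in agreement with \cite{EGSS,MV}.

\paragraph{AdS soliton - }
Set $z_h=1$. A time slice of $\tilde g$ is complete and simply connected, with Gaussian curvature $-3z^4(1+z^4)<0$. The diameter is therefore the unique geodesic between its endpoints. Equation \eqref{eq:casimir} can also be checked directly. For $k=\pd_t+\pd_y$ the solution of \eqref{eq:jacobi} is
\be
\delta t=\tfrac12\big(1+\sqrt f\,\big)\,,\qquad\delta y=\tfrac12\big(1+1/\sqrt f\,\big)\,,
\ee
with $\sqrt f\to-\sqrt f$ beyond the tip. This gives $k\cdot\pd_\lambda X=1/2$, while $\tau_{kk}=-1$, so \eqref{eq:DX} vanishes.

\subsection{QNEC for shockwave collisions}

\paragraph{Causality - }
Outside the causal future of the set $u\ge0$, $v\le0$, the metric is exactly \eqref{eq:shocks} with $h_1=0$. In that metric causal curves obey
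\be
\dd u/\dd v\ge z^4h_2+(\dd z/\dd v)^2\,.
\ee
Consider such a curve from the above set to a point $(u,v,z)$ with $v>w$. By the Cauchy--Schwarz inequality, its holographic coordinate stays within $\sqrt{uv}$ of $z$ after it crosses $v=0$. If $z>\sqrt{uv}$ this implies $u\ge P_2(z-\sqrt{uv})^4$, which is \eqref{eq:zc}. The same estimate shows that only a compact part of the interaction region can influence the surface.

\paragraph{Master field - }
We use a light-cone gauge (cf.\ \cite{Metsaev}),
\be
z^2\dd s^2=-\dd u\,\dd v+H\dd v^2+e^{2c}(\dd z+B\dd v)^2+e^{2b}\dd\mathbf{x}_\perp^2\,.
\ee
The quantities $b$, $c$, $B$ and $H-z^4h_2$ are $O(\epsilon)$ and vanish ahead of the weak shock. The linearized $uu$ and $uz$ Einstein equations are $\pd_u^2(c+2b)=0$ and $\pd_u(\pd_zc-\pd_uB-3c/z)=0$, so
\be\label{eq:constraints}
c=-2b\,,\qquad\pd_uB=6b/z-2\,\pd_zb\,.
\ee
The transverse Einstein equation is $\Box\ln R=4$, with $\ln R=b-\ln z$. Its linearization is
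\begin{multline}
4\,\pd_u\pd_vb+4z^4h_2\,\pd_u^2b\\
=\pd_z^2b-\frac7z\,\pd_zb+\frac{16}{z^2}\,b-\frac2z\,\pd_uB\,.
\end{multline}
Eliminating $B$ and setting $b=-2z^2\Psi$ gives \eqref{eq:master}. This is the wave equation on a four-dimensional plane-fronted wave, with $z$ the radius in a two-plane.

To fix the data, let $\Phi_1(u)$ be the retarded solution of $\pd_u^2\Phi_1=h_1$. The incoming wave is brought to our gauge by the vector field
\be
\xi^v=z^4\,\pd_u\Phi_1\,,\quad\xi^z=2z^3\Phi_1\,,\quad\pd_u\xi^u=4z^2\Phi_1\,.
\ee
Then $b=-\xi^z/z$, so $\Psi=\Phi_1$ for $v<0$. For any perturbation of the form \eqref{eq:FG} the required vector field has the same powers of $z$. Hence the boundary coordinates are unchanged and $\Psi$ is regular at $z=0$.

\paragraph{Extremal surface - }
For $v>w$ the background is AdS, and the half-space surface has constant $u$ and $v$. Its first order displacement follows from the Lagrangian $z^{-3}(B\dot v-\frac12\dot u\dot v)$, where we used $c+2b=0$. So $z^{-3}\dot v$ and $z^{-3}(\dot u-2B)$ are constant. Both vanish in the AdS region at large $z$, and therefore
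\be\label{eq:disp}
\dot v=0\,,\qquad\dot u=2B\,.
\ee
The null normal $n=\pd_u+O(\epsilon)$ then has $n^z=\dot v/2=0$, and the normal $n=\pd_v+O(\epsilon)$ has $n^z=\dot u/2-B=0$. In both cases
\be\label{eq:shear1}
n\cdot\pd\ln R=\pd_kb+O(\epsilon^2)=-2z^2\,\pd_k\Psi+O(\epsilon^2)\,.
\ee
In the AdS region $Q$ and $\bar Q$ vanish exactly. On the remaining compact segment $\alpha=z^{-3}[1+O(\epsilon)]$, $\beta=O(\epsilon z)$ and $\dd r=z^{-3}[1+O(\epsilon)]\dd z$. Thus $\int\!\dd r\,\bar Q\beta^2=O(\epsilon^4)$ and
\be
\int\!\dd r\,Q\alpha^2=24\int\!\dd z\,z\,(\pd_k\Psi)^2+O(\epsilon^3)\,,
\ee
which proves \eqref{eq:gap}. Comparing \eqref{eq:shear1} with \eqref{eq:shear} gives $S'=\pd_k\Phi/(2G)+O(\epsilon^2)$. Equation \eqref{eq:T} now follows from $2\pi T_{kk}=S''+\Delta_k$.

\paragraph{Large width limit - }
Fix $z_0$ larger than the value of $z_c$ at $(2u,v+2u)$. On the segment $z\le z_0$ prescribe the anchor point $x$ and the conserved vacuum momentum $p_\mu$ at $z_0$. At $\epsilon=p=0$ the linearized problem is $\pd_z(z^{-3}\delta\dot x)=0$, which has no zero mode with these boundary conditions. By the implicit function theorem the segment exists for small $\epsilon$ and $p$. It is smooth in $(x,p,\epsilon)$, and so is $S'$. The half-space corresponds to $p=0$.

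For a wide strip the segment continues as a vacuum strip surface, along which $u$ decreases and $v$ increases at asymptotically equal rates. It has $z>z_0$ until $u$ becomes negative, so it remains in exact AdS. Reaching the right edge requires $p=O(L^{-3})$, with derivative $O(L^{-4})$ with respect to the matching point. For large $L$ this condition has a unique small solution, and $S''$ differs from its half-space value by $O(L^{-3})$.

\paragraph{Thin shockwaves - }
Across $h_2=P_2\delta(v)$, Eq.~\eqref{eq:master} produces the usual shift \cite{DtH}, $\Psi(u,0^+,z)=\Phi_1(u-P_2z^4)$. For $v>0$ any function of the form $v^{-1}F(u-|\mathbf x-\mathbf z|^2/v)$ solves \eqref{eq:master}. The superposition with the right initial value is
\be
\Psi=\frac1\pi\int\!\dd^2\eta\;\pd_u\Phi_1(u-\varphi)\,,\quad\varphi=|\eta|^2+P_2|\mathbf x|^4\,,
\ee
with $\mathbf x=\mathbf z+\sqrt v\,\eta$. For $\pd_u\Phi_1=P_1\theta(u)$ this is \eqref{eq:area}. At $z=0$ the region is a disk, whose squared radius $s=\Phi/P_1$ solves $s+P_2v^2s^2=u$. Differentiating twice gives \eqref{eq:Tthin}.

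In the bulk we have
\begin{align}
\pd_u\Psi&=\frac{P_1}{\pi}\int\!\dd^2\eta\;\delta(u-\varphi)\,,\label{eq:derivs}\\
\pd_v\Psi&=\frac{4P_1P_2}{\pi}\!\int\!\dd^2\eta\,\big[P_2|\mathbf x|^6\delta(u-\varphi)-|\mathbf x|^2\theta(u-\varphi)\big].\nonumber
\end{align}
The second line follows from the divergence theorem and the identity
\be
\pd_v\varphi=P_2|\mathbf x|^2\,\mathbf x\cdot\nabla_\eta\varphi/\sqrt v-4P_2^2|\mathbf x|^6\,.
\ee
The Hessian of $\varphi$ is at least $2$, so its level curves have curvature at least $2/|\nabla\varphi|$. Their total curvature is $2\pi$, which gives $\int\!\dd^2\eta\,\delta(u-\varphi)\le\pi$. Moreover $P_2|\mathbf x|^4\le u$ in the region, and its area is at most $\pi u$. Hence, for all $v$,
\be\label{eq:bounds}
0\le\pd_u\Psi\le P_1\,,\qquad|\pd_v\Psi|\le4P_1\sqrt{P_2}\,u^{3/2}\,.
\ee

\paragraph{Early time expansion - }
For $v\to0$ the derivatives \eqref{eq:derivs} tend to
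\be
\pd_u\Psi\to P_1\,,\qquad\pd_v\Psi\to4P_1P_2\,z^2(2P_2z^4-u)
\ee
if $P_2z^4<u$, and to zero if $P_2z^4>u$. By \eqref{eq:bounds} and \eqref{eq:zc} we may take this limit inside \eqref{eq:gap}. With
\be
\int_0^1\!\dd x\,x^5(2x^4-1)^2=\frac{11}{210}
\ee
we obtain \eqref{eq:small}.

It remains to combine this limit with $\epsilon\to0$. A boost and a dilatation set $u=P_2=1$, after which $P_1=\epsilon$ and $v=\sqrt\kappa$. By assumption (i) the errors in \eqref{eq:T} and \eqref{eq:gap} are uniform as $v\to0$, provided the surface stays in $v>0$. According to \eqref{eq:disp} its displacement in $v$ is $O(\epsilon^2)$, so it suffices that $\sqrt\kappa\gg\epsilon^2$. In a symmetric collision at fixed $y/t$ we have $\sqrt\kappa\propto t^{3/2}$ and $\epsilon^2\propto t^3$, and this holds at early times.

Therefore $2\pi T_{vv}\simeq-\mu^6u^2/G$ at any fixed $y/t$. Reflection symmetry then gives $2\pi T_{uu}\simeq-\mu^6v^2/G$, in agreement with \cite{GR}. Together with \eqref{eq:small} this proves \eqref{eq:main} and \eqref{eq:other}. We state them for $y\ge0$ because our surface has vacuum-subtracted entropy $\mu^3u/(2G)$ at leading order. The corresponding surface with the roles of the shocks exchanged has $\mu^3v/(2G)$, which is smaller for $y<0$.

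\end{document}
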